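\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\hSym}{\widehat{\mathrm{Sym}}}
\newcommand{\MSym}{\mathfrak{M}\mathrm{Sym}}
\newcommand{\mSym}{\mathfrak{m}\mathrm{Sym}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\tg}{\tilde g}
\newcommand{\tK}{\tilde K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\ip}[1]{\langle #1 \rangle}

\begin{document}

\title[A telescoping sum and dual Grothendieck polynomials]
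{A telescoping sum and the duality of stable Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam and Pylyavskyy proved that the generating functions of reverse
plane partitions, weighted by columns, are symmetric and form the
basis dual to the stable Grothendieck polynomials. We derive this
theorem from the tableau definitions by counting the columns of a skew
shape once by their top boxes and once by their bottom boxes. The only
computation is a telescoping sum. The same sum gives the Schur
decomposition in terms of elegant fillings.
\end{abstract}

\maketitle

\section{Introduction}

The stable Grothendieck polynomials $G_\lambda$ of Fomin and Kirillov
\cite{FK} represent structure sheaves of Schubert varieties in the
$K$-theory of Grassmannians, and Buch \cite{B} expressed them as
signed sums over set-valued tableaux. In \cite{LP}, Lam and Pylyavskyy
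constructed six Hopf algebras around these series. Two of the six,
$\mSym$ and $\MSym$, model the $K$-theory and the $K$-homology of
Grassmannians. The first consists of arbitrary linear combinations of
the unsigned versions $\tK_\lambda$ of the $G_\lambda$. The second is
spanned by generating functions $g_\lambda$ of reverse plane
partitions, which have signed versions $\tg_\lambda$. (All definitions
are in Section~\ref{sec:tab}.) Our subject is the theorem that links
these two algebras and produces the $K$-homology in the title of
\cite{LP}.

\begin{theorem}[{\cite[Theorems 9.1 and 9.15]{LP}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item The series $g_{\lambda/\mu}$ is symmetric for every skew shape
$\lambda/\mu$, and $G_\lambda$ is symmetric for every partition
$\lambda$.
\item $\MSym$ is the Hopf algebra of symmetric functions and $\mSym$
is its completion. The Hall inner product makes them continuously dual
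Hopf algebras.
\item For all partitions $\lambda$ and $\mu$ we have
$\ip{g_\lambda,G_\mu}=\ip{\tg_\lambda,\tK_\mu}=\delta_{\lambda\mu}$.
\end{enumerate}
\end{theorem}

The symmetry of $G_\lambda$ is older than \cite{LP}. We include it
because we shall prove it rather than assume it.

In \cite{LP}, symmetry comes from the Fomin--Greene theory \cite{FG}.
Duality is obtained by expanding $g_\lambda$ in Schur functions with
an insertion algorithm and comparing the result with a theorem of
Lenart \cite{Len}. Several other arguments have appeared since.
Galashin, Grinberg and Liu \cite{GGL} prove symmetry with generalized
Bender--Knuth involutions. Numata \cite{N} proves a Cauchy identity
implying duality, by a cancellation that combines row insertion with
jeu de taquin. If the two families are defined by determinants
\cite{HJKSS} or by free fermions \cite{IMS1}, then symmetry and
duality come quickly, but both families must still be identified with
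the tableau sums.

The closest work is that of Yeliussizov \cite{Y}. Let $A(y)$ be the
operator that adds a letter to a set-valued tableau, and $D(x)$ the
operator that removes a letter from a reverse plane partition. He
found the relation
\begin{equation}\label{eq:comm}
D(x)A(y)=\frac{1}{1-xy}\,A(y)D(x)
\end{equation}
and observed that it implies duality \cite[Section~5]{Y}. His proof
factors $A$ and $D$ into deformed Schur operators. It rests on a list
of relations among those operators and on a Yang--Baxter type
identity, both established in an appendix, and symmetry is obtained
separately by the Fomin--Greene method. Gunna and Zinn-Justin
\cite{GZ} prove symmetry and \eqref{eq:comm} from the RLL relations of
vertex models.

Our contribution is a direct verification of \eqref{eq:comm}, from
which we deduce all of Theorem~\ref{thm:main}, symmetry included. The
proof needs no insertion algorithm, involution, determinant,
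Yang--Baxter equation or noncommutative Schur function. Its only
outside ingredients are the textbook facts about Schur functions
listed in Section~\ref{sec:sym}. The paper is organized as follows.

\subsection{Duality}
In Section~\ref{sec:dual} we prove Theorem~\ref{thm:main}. A matrix
entry on either side of \eqref{eq:comm} is a product of sums, one for
each row. Corresponding sums on the two sides differ only in their
upper limits, and they telescope, so the upper limits do not matter.
Symmetry is then inherited from the Cauchy kernel.

\subsection{Schur decomposition}
In Section~\ref{sec:schur} the same telescoping sum gives Lenart's
theorem and the rule of \cite{LP} for expanding $g_\lambda$ in Schur
functions. These were the two inputs to the original proof of duality.
Our proof of Theorem~\ref{thm:main} does not use them.

\subsection{$K$-homology}
In Section~\ref{sec:khom} we record the geometric consequence. This
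step is formal, and like its counterpart in \cite{LP} it relies on
Buch's description of the $K$-theory of Grassmannians.

\section{Two families of tableaux}\label{sec:tab}

A partition $\lambda=(\lambda_1,\lambda_2,\ldots)$ is padded with
zeros and identified with its set of boxes $(i,j)$,
$1\le j\le\lambda_i$, drawn in English notation. We write
$\nu\prec\lambda$ if $\lambda/\nu$ is a horizontal strip, that is, if
$\lambda_{i+1}\le\nu_i\le\lambda_i$ for all $i\ge1$. The number of
non-empty columns of a skew shape $\lambda/\mu$ is denoted
$\col(\lambda/\mu)$.

\subsection{Symmetric functions}\label{sec:sym}
The following facts can be found in \cite[Chapter~I]{Mac}. The Schur
functions $s_\lambda$, which are the generating functions of
semistandard tableaux, form a $\Z$-basis of the graded Hopf algebra
$\Sym$ of symmetric functions. They satisfy the Cauchy identity
\[
\sum_\nu s_\nu(x)s_\nu(y)=\Omega(x,y),\qquad\text{where}\quad
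\Omega(x,y)=\prod_{i,j}\frac{1}{1-x_iy_j}.
\]
The Hall inner product $\ip{s_\lambda,s_\mu}=\delta_{\lambda\mu}$
makes $\Sym$ self-dual as a graded Hopf algebra. Equivalently, $\Sym$
and its completion $\hSym=\prod_\lambda\Z s_\lambda$ are
\emph{continuously dual} Hopf algebras: the pairing identifies $\Sym$
with the functionals on $\hSym$ that respect infinite sums, and the
structure maps of either algebra are adjoint to those of the other.

\subsection{Reverse plane partitions and set-valued tableaux}

\begin{definition}
A \emph{reverse plane partition} $T$ of shape $\lambda/\mu$ assigns a
positive integer to each box, so that rows and columns weakly
increase. Its weight is $\prod_i x_i^{T(i)}$, where $T(i)$ counts the
columns in which $i$ appears. The sum of these weights is
$g_{\lambda/\mu}(x)$. We put $g_\lambda=g_{\lambda/\emptyset}$, and
$g_{\lambda/\mu}=0$ if $\mu\not\subset\lambda$.
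\end{definition}

\begin{definition}
A \emph{set-valued tableau} $T$ of shape $\lambda$ assigns a finite
non-empty set of positive integers to each box, so that every choice
of one number from each box is a semistandard tableau. Its weight is
$(-1)^{|T|-|\lambda|}\prod_i y_i^{T(i)}$, where $T(i)$ counts the
boxes containing $i$ and $|T|=\sum_iT(i)$. The sum of these weights is
$G_\lambda(y)$.
\end{definition}

As in \cite{LP}, we set
$\tg_\lambda(x)=(-1)^{|\lambda|}g_\lambda(-x)$ and
$\tK_\lambda(y)=(-1)^{|\lambda|}G_\lambda(-y)$, and we let
$\MSym=\bigoplus_\lambda\Z g_\lambda$ and
$\mSym=\prod_\lambda\Z\tK_\lambda$. In both definitions, the fillings
of $\lambda$ whose weight has degree $|\lambda|$ are the semistandard
tableaux. Hence
\begin{equation}\label{eq:tri}
g_\lambda=s_\lambda+(\text{terms of lower degree}),\qquad
G_\lambda=s_\lambda+(\text{terms of higher degree}).
\end{equation}

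\subsection{Adding and removing a letter}
For single variables $x$ and $y$, define linear operators by
\[
D(x)\,\lambda=\sum_{\mu\subset\lambda}x^{\col(\lambda/\mu)}\,\mu,
\qquad
A(y)\,\nu=\sum_{\lambda\succ\nu}
y^{|\lambda/\nu|}(1-y)^{\#\{i\,:\,\nu_i>\lambda_{i+1}\}}\,\lambda.
\]
They act on power series in the $y$-variables whose coefficients are
finite linear combinations of partitions, with polynomials in the
$x$-variables as scalars. The next lemma restates the standard
branching rules (compare \cite[Section~4]{Y}).

\begin{lemma}\label{lem:branch}
We have
\begin{align*}
D(x_1)\cdots D(x_m)\,\lambda
&=\sum_\mu g_{\lambda/\mu}(x_1,\ldots,x_m)\,\mu,\\
A(y_n)\cdots A(y_1)\,\emptyset
&=\sum_\lambda G_\lambda(y_1,\ldots,y_n)\,\lambda.
\end{align*}
\end{lemma}

\begin{proof}
A reverse plane partition of shape $\lambda/\mu$ with entries at most
$m$ is a chain
$\mu=\lambda^0\subset\cdots\subset\lambda^m=\lambda$, where
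$\lambda^i/\lambda^{i-1}$ holds the letter $i$. This gives the first
formula.

Erasing the letter $n$ from a set-valued tableau of shape $\lambda$
with entries at most $n$ leaves a set-valued tableau of some shape
$\nu\prec\lambda$. To go back, we must put $\{n\}$ in each box of
$\lambda/\nu$. We may also add $n$ to any box of $\nu$ that is last in
its row of $\nu$ and has no box of $\lambda$ below it. These are the
boxes $(i,\nu_i)$ with $\nu_i>\lambda_{i+1}$, and each contributes a
factor $1-y_n$. The second formula follows by induction on $n$.
\end{proof}

\section{The duality theorem}\label{sec:dual}

\subsection{A telescoping sum}
For integers $0\le k\le p$, put
\[
w_p(k)=\begin{cases}y^k(1-y)&\text{if $k<p$,}\\
y^p&\text{if $k=p$.}\end{cases}
\]
For $0\le d\le p$ the sum $w_p(d)+\cdots+w_p(p)$ telescopes to $y^d$.
Therefore
\begin{equation}\label{eq:tel}
\sum_{k=0}^{p}w_p(k)\,x^{\min(k,d)}
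=(1-y)\sum_{k=0}^{d-1}(xy)^k+(xy)^d .
\end{equation}
The right side \emph{does not depend on $p$}. We denote it by $F_d$,
and note that $F_0=1$.

\subsection{The commutation relation}

\begin{prop}\label{prop:comm}
The relation \eqref{eq:comm} holds.
\end{prop}

\begin{proof}
Fix partitions $\mu$ and $\nu$. The coefficient of $\mu$ in
$D(x)A(y)\,\nu$ is a sum over all $\lambda$ with
$\mu\subset\lambda\succ\nu$. Its coefficient in $A(y)D(x)\,\nu$ is a
sum over all $\kappa$ with $\mu\succ\kappa\subset\nu$. Both sums are
empty unless $\mu_{i+1}\le\nu_i$ for all $i$, so we assume this. Let
$\rho=\mu\cup\nu$ and $\sigma=\mu\cap\nu$, and for $i\ge1$ put
\[
p_i=\nu_i-\rho_{i+1},\qquad q_i=\sigma_i-\mu_{i+1},\qquad
d_i=\max(\sigma_i-\rho_{i+1},0).
\]
By our assumption $p_i,q_i\ge0$, and hence $p_i,q_i\ge d_i$.

\emph{The first sum.} The partitions $\lambda$ arise from $\rho$ by
adding $k_0\ge0$ boxes to row $1$ and, independently, $k_i\in[0,p_i]$
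boxes to row $i+1$ for each $i\ge1$. We have $\nu_i>\lambda_{i+1}$
exactly when $k_i<p_i$. Count the columns of $\lambda/\mu$ by their
\emph{top} boxes, which are the boxes lying in row $1$ or just below a
box of $\mu$. There are $\col(\rho/\mu)$ of them in $\rho/\mu$, and
$k_0$ more in row $1$. An added box $(i+1,j)$ has $j\le\nu_i$, so it
is a top box exactly when $j\le\sigma_i$. This holds for
$\min(k_i,d_i)$ of the boxes added to row $i+1$. By \eqref{eq:tel},
the first sum is
\[
x^{\col(\rho/\mu)}y^{|\rho/\nu|}\sum_{k_0\ge0}(xy)^{k_0}
\prod_{i\ge1}\sum_{k=0}^{p_i}w_{p_i}(k)\,x^{\min(k,d_i)}
=\frac{x^{\col(\rho/\mu)}y^{|\rho/\nu|}}{1-xy}\prod_{i\ge1}F_{d_i}.
\]

\emph{The second sum.} The partitions $\kappa$ arise from $\sigma$ by
removing, independently, $k_i\in[0,q_i]$ boxes from row $i$ for each
$i\ge1$. We have $\kappa_i>\mu_{i+1}$ exactly when $k_i<q_i$. Count
the columns of $\nu/\kappa$ by their \emph{bottom} boxes, which are
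the boxes with no box of $\nu$ below them. There are
$\col(\nu/\sigma)$ of them in $\nu/\sigma$. A removed box $(i,j)$ has
$j>\mu_{i+1}$, so it is a bottom box exactly when $j>\rho_{i+1}$. This
holds for $\min(k_i,d_i)$ of the boxes removed from row $i$. By
\eqref{eq:tel}, the second sum is
\[
x^{\col(\nu/\sigma)}y^{|\mu/\sigma|}
\prod_{i\ge1}\sum_{k=0}^{q_i}w_{q_i}(k)\,x^{\min(k,d_i)}
=x^{\col(\nu/\sigma)}y^{|\mu/\sigma|}\prod_{i\ge1}F_{d_i}.
\]

Since $\rho/\mu=\nu/\sigma$ and $\rho/\nu=\mu/\sigma$ as sets of
boxes, the first sum is $1/(1-xy)$ times the second.
\end{proof}

\begin{example}
Let $\mu=(1)$ and $\nu=(2)$, so that $p_1=2$ and $q_1=d_1=1$. The
first sum runs over $\lambda=(2+k_0,k_1)$ with $k_1\in\{0,1,2\}$, and
equals
\[
\frac{x}{1-xy}\bigl((1-y)+xy(1-y)+xy^2\bigr)
=\frac{x(1-y)+x^2y}{1-xy}.
\]
In the second sum, $\kappa=(1)$ contributes $x(1-y)$ and
$\kappa=\emptyset$ contributes $x^2y$.
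\end{example}

\subsection{Symmetry and duality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the expression
$D(x_1)\cdots D(x_m)A(y_n)\cdots A(y_1)\,\emptyset$, move each
$D(x_i)$ to the right using \eqref{eq:comm}, and then use
$D(x_i)\,\emptyset=\emptyset$. Take the coefficient of $\mu$ by
Lemma~\ref{lem:branch}, and let $m,n\to\infty$. The result is
\begin{equation}\label{eq:cauchy}
\sum_\lambda g_{\lambda/\mu}(x)\,G_\lambda(y)=\Omega(x,y)\,G_\mu(y).
\end{equation}

The coefficients of an expansion
$\sum_\lambda c_\lambda(x)G_\lambda(y)$ are unique. Indeed, if $r$ is
the least size of a partition with $c_\lambda\ne0$, then by
\eqref{eq:tri} the part of degree $r$ in $y$ is
$\sum_{|\lambda|=r}c_\lambda(x)s_\lambda(y)\ne0$. The right side of
\eqref{eq:cauchy} is unchanged when the $x_i$ are permuted. Hence
every $g_{\lambda/\mu}$ is symmetric.

By \eqref{eq:tri}, the $g_\lambda$ are therefore a $\Z$-basis of
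$\Sym$. Write $s_\nu=\sum_\lambda m_{\nu\lambda}\,g_\lambda$. The case
$\mu=\emptyset$ of \eqref{eq:cauchy} and the Cauchy identity give
\[
\sum_\lambda g_\lambda(x)\,G_\lambda(y)=\sum_\nu s_\nu(x)s_\nu(y)
=\sum_\lambda g_\lambda(x)\sum_\nu m_{\nu\lambda}\,s_\nu(y).
\]
These sums are finite in each degree in $y$, so we may compare
coefficients of $g_\lambda(x)$ to get
$G_\lambda=\sum_\nu m_{\nu\lambda}\,s_\nu$. Thus $G_\lambda$ is
symmetric, which completes (1). Moreover $\ip{f,G_\lambda}$ is the
coefficient of $g_\lambda$ in $f$ when $f=s_\nu$, and hence for every
$f\in\Sym$. This is the first duality in (3). The second follows from
it, because negating all the variables preserves the Hall inner
product.

We have seen that $\MSym=\Sym$. Each $\tK_\lambda$ is symmetric with
lowest degree part $s_\lambda$, so $\mSym=\hSym$. These Hopf algebras
are continuously dual by Section~\ref{sec:sym}, which proves (2).
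\end{proof}

\begin{remark}
Deriving Cauchy identities from a relation such as \eqref{eq:comm} is
the method of Fomin \cite{F}, and \eqref{eq:cauchy} is obtained in
this way in \cite{Y}. Comparing row $i+1$ of $\lambda/\rho$ with row
$i$ of $\sigma/\kappa$ is borrowed from the local rule for the
Robinson--Schensted--Knuth correspondence. The weights $w_p(k)$ form
the law of a geometric jump blocked at distance $p$, as in
\cite[Case~C]{DW}; see \cite{IMS2} for the connection of such particle
systems with Grothendieck polynomials. Sums of such weights are also
used to verify intertwining relations in \cite{WW}.
\end{remark}

\begin{remark}
The proof allows a parameter $t_i$ for each row. In $A(y)$, replace
the factor $1-y$ belonging to the index $i$ by $1-t_iy$. In $D(x)$,
include a factor $t_i$ for each column of $\lambda/\mu$ that meets
both rows $i$ and $i+1$. In the $i$-th factor of either sum, the
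$k$-th term then has $1-t_iy$ in place of $1-y$ and is multiplied by
$t_i^{\,k-\min(k,d_i)}$. The terms with $k\ge d_i$ still telescope to
$(xy)^{d_i}$, and the rest of the argument is unchanged. This gives
the symmetry of the refined series of \cite{GGL}, and their duality
with the row-refined series of \cite{CP}, which is credited there to
Grinberg.
\end{remark}

\section{Elegant fillings and the Schur decomposition}\label{sec:schur}

An \emph{elegant filling} of $\lambda/\mu$ is a semistandard tableau
of that shape in which each letter $r$ appears only below row $r$. Let
$f^\mu_\lambda$ be the number of such fillings, with
$f^\mu_\lambda=0$ if $\mu\not\subset\lambda$.

\begin{theorem}[{\cite[Theorem 2.8]{Len}, \cite[Theorem 9.8]{LP}}]
\label{thm:schur}
We have
\[
s_\mu=\sum_\lambda f^\mu_\lambda\,G_\lambda\qquad\text{and}\qquad
g_\lambda=\sum_\mu f^\mu_\lambda\,s_\mu .
\]
\end{theorem}

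We remove the factors $1-y$ from $A(y)$ one row at a time. For
$r\ge0$, define $A_r(y)$ like $A(y)$, but count only the indices
$i\le r$ in the exponent of $1-y$. For $r\ge1$, let $E_r\,\lambda$ be
the sum of all $\mu\prec\lambda$ that agree with $\lambda$ in the
first $r$ rows.

\begin{lemma}\label{lem:E}
For $r\ge1$ we have $E_r\,A_r(y)=A_{r-1}(y)\,E_r$.
\end{lemma}

\begin{proof}
Apply both sides to $\nu$ and take the coefficient of $\mu$. On the
left we sum over those $\lambda\succ\mu,\nu$ that agree with $\mu$ in
the first $r$ rows. On the right we sum over those
$\kappa\prec\mu,\nu$ that agree with $\nu$ in the first $r$ rows. Put
$\rho=\mu\cup\nu$ and $\sigma=\mu\cap\nu$. Both sums are empty unless
$\nu_i\le\mu_i$ for $i\le r$ and $d_i=\sigma_i-\rho_{i+1}\ge0$ for all
$i$, so we assume this.

Now $\lambda$ arises from $\rho$ by adding $k_i\in[0,d_i]$ boxes to
row $i+1$ for each $i\ge r$, while $\kappa$ arises from $\sigma$ by
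removing $k_i\in[0,d_i]$ boxes from row $i$ for each $i>r$. Both sums
factor, and both contain $y^{|\rho/\nu|}=y^{|\mu/\sigma|}$. On both
sides, an index $i>r$ contributes $1+y+\cdots+y^{d_i}$, and an index
$i<r$ contributes $1-y$ if $\nu_i>\mu_{i+1}$ and $1$ otherwise. The
index $r$ contributes only on the left. Since $\nu_r>\lambda_{r+1}$
exactly when $k_r<d_r$, its contribution is
$\sum_{k=0}^{d_r}w_{d_r}(k)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Fix $n$ and let $E=E_1\cdots E_n$. If $\lambda$ has at most $n$ rows,
then writing $r$ in the boxes removed by $E_r$ shows that
$E\,\lambda=\sum_\mu f^\mu_\lambda\,\mu$. The operators $A_n(y)$ and
$A(y)$ agree on such partitions, and they add at most one row. By
Lemma~\ref{lem:E} we have $EA_n(y)=A_0(y)E$, and clearly
$E\,\emptyset=\emptyset$. Hence
\[
E\,A(y_n)\cdots A(y_1)\,\emptyset
=A_0(y_n)\cdots A_0(y_1)\,\emptyset
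=\sum_\mu s_\mu(y_1,\ldots,y_n)\,\mu .
\]
Taking the coefficient of $\mu$ and letting $n\to\infty$ gives the
first formula. Pairing it with $g_\lambda$ gives
$\ip{g_\lambda,s_\mu}=f^\mu_\lambda$ by Theorem~\ref{thm:main}, and
this is the second formula.
\end{proof}

\begin{example}
For $\lambda=(2,2)$, an elegant filling can only place $1$'s in the
second row. Thus $g_{(2,2)}=s_{(2,2)}+s_{(2,1)}+s_{(2)}$.
\end{example}

\begin{remark}
Dieker and Warren \cite[Case~C]{DW} obtain a probabilistic relation of
the same kind as $EA_n(y)=A_0(y)E$ from column insertion.
\end{remark}

\section{Application to $K$-homology}\label{sec:khom}

Let $X=\Gr(k,\CC^n)$ and let $R$ be the rectangle $(n-k)^k$. The
classes $[\cO_\lambda]$ of the structure sheaves of the Schubert
varieties $X_\lambda$, for $\lambda\subset R$, form a basis of
$K^\circ X$. Let $[\cI_{\tilde\lambda}]\in K_\circ X$ be the class of
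the ideal sheaf of the boundary of $X_{\tilde\lambda}$, where
$\tilde\lambda$ is the rotated complement of $\lambda$ in $R$. Both
symbols mean zero if $\lambda\not\subset R$. The groups $K^\circ X$
and $K_\circ X$ are paired by
$(\alpha,\beta)=\chi(X,\alpha\otimes\beta)$.

Let $\iota:X\to X\times X$ be the diagonal. If $k=k_1+k_2$ and
$n=n_1+n_2$, let $X_i=\Gr(k_i,\CC^{n_i})$ have rectangle $R_i$, and
let $\phi:X_1\times X_2\to X$ be the direct sum map. We identify the
$K$-group of a product of Grassmannians with the tensor product of the
$K$-groups of the factors. Write
\[
G_\mu G_\nu=\sum_\lambda a^\lambda_{\mu\nu}\,G_\lambda,\qquad
\Delta G_\lambda=\sum_{\mu,\nu}b^{\mu\nu}_\lambda\,G_\mu\otimes G_\nu .
\]
We use the same three results of Buch \cite{B} that are used in
\cite{LP}:
\begin{enumerate}
\item[(a)] $[\cO_\mu]\cdot[\cO_\nu]
=\sum_\lambda a^\lambda_{\mu\nu}[\cO_\lambda]$;
\item[(b)] $\phi^*[\cO_\lambda]
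=\sum_{\mu,\nu}b^{\mu\nu}_\lambda[\cO_\mu]\otimes[\cO_\nu]$;
\item[(c)] the classes $[\cI_{\tilde\lambda}]$ with $\lambda\subset R$
form the basis of $K_\circ X$ dual to the $[\cO_\lambda]$.
\end{enumerate}

\begin{corollary}[{\cite[Theorem 9.16]{LP}}]
The linear map $\psi_X:\MSym\to K_\circ X$ with
$\psi_X(g_\lambda)=[\cI_{\tilde\lambda}]$ is onto, and
\begin{align*}
\iota_*[\cI_{\tilde\lambda}]&=(\psi_X\otimes\psi_X)(\Delta g_\lambda)
&&\text{for $\lambda\subset R$,}\\
\phi_*\bigl([\cI_{\tilde\mu}]\otimes[\cI_{\tilde\nu}]\bigr)
&=\psi_X(g_\mu g_\nu)
&&\text{for $\mu\subset R_1$ and $\nu\subset R_2$.}
\end{align*}
\end{corollary}

\begin{proof}
The map is onto by (c). By Theorem~\ref{thm:main}, we have
$\Delta g_\lambda=\sum_{\mu,\nu}a^\lambda_{\mu\nu}\,g_\mu\otimes g_\nu$
and $g_\mu g_\nu=\sum_\lambda b^{\mu\nu}_\lambda\,g_\lambda$. For
partitions inside the relevant rectangles, the projection formula and
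(a)--(c) give
\begin{align*}
\bigl([\cO_\mu]\otimes[\cO_\nu],\,\iota_*[\cI_{\tilde\lambda}]\bigr)
&=\bigl([\cO_\mu]\cdot[\cO_\nu],\,[\cI_{\tilde\lambda}]\bigr)
=a^\lambda_{\mu\nu},\\
\bigl([\cO_\lambda],\,
\phi_*([\cI_{\tilde\mu}]\otimes[\cI_{\tilde\nu}])\bigr)
&=\bigl(\phi^*[\cO_\lambda],\,
[\cI_{\tilde\mu}]\otimes[\cI_{\tilde\nu}]\bigr)=b^{\mu\nu}_\lambda .
\end{align*}
By (c), these numbers are the coefficients of the two pushforwards in
the bases of ideal sheaves.
\end{proof}

\end{document}
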